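\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,longtable}
\newtheorem{MainTh}{Theorem}
\renewcommand{\theMainTh}{\Alph{MainTh}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sL}{\mathscr L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\bl}[1]{\underline{#1}}

\title{Five squares and universality of affine atomic lengths\\
for sums of distinct fundamental weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the atomic length attached to $\Lambda_0+\cdots+\Lambda_{\ell-1}$ in type
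$A_{n-1}^{(1)}$, where $1\le\ell\le n$, takes every nonnegative integer value if and only if
$n\ge5$, or $n=4$ and $\ell\le3$. This settles a conjecture of Chapelier-Laget, Gerber, Jacon
and Lecouvey. Its two extreme cases are the Granville--Ono theorem and their theorem on the
entropy of affine permutations. The main tool is a five-variable analogue of Cauchy's lemma.
For $n=5$ and for $n\ge18$, we obtain universality for every sum of distinct fundamental
weights. For an arbitrary dominant weight and $n\ge5$, we reduce the representation of large
integers to a congruence condition. Finally, we prove the conjecture of the same authors that
the entropy in affine type $C_n$ is universal for every $n\ge4$.
\end{abstract}

\section*{Introduction}

\subsubsection*{From core partitions to affine permutations}

Let $W$ be the Weyl group of type $A_{n-1}^{(1)}$ and let
$\Lambda=a_0\Lambda_0+\cdots+a_{n-1}\Lambda_{n-1}$ be a dominant weight of level
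$\ell=\sum a_i\ge1$. Chapelier-Laget and Gerber \cite{CG} attach to $\Lambda$ the
\emph{atomic length}
\[
\sL_\Lambda:W\to\N=\{0,1,2,\dots\},\qquad w\mapsto\operatorname{ht}(\Lambda-w\Lambda).
\]
It is called \emph{universal} if it is surjective. Its values are the sizes of the core
multipartitions of Jacon and Lecouvey \cite{JL}, which label the defect zero blocks of
Ariki--Koike algebras.

Put $\rho_\ell=\Lambda_0+\cdots+\Lambda_{\ell-1}$ for $1\le\ell\le n$. The values of
$\sL_{\rho_1}$ are the sizes of the $n$-cores, so the theorem of Granville and Ono \cite{GO}
says that $\sL_{\rho_1}$ is universal exactly when $n\ge4$. At the other end, Chapelier-Laget,
Gerber, Jacon and Lecouvey identify $\sL_{\rho_n}$ with the entropy
$\frac12\sum_{i=1}^n(w(i)-i)^2$. Their main theorem \cite[\S2.2]{CGJL} says that it is universal
exactly when $n\ge5$. They conjecture in \cite[\S3.5]{CGJL} that all the $\sL_{\rho_\ell}$ are
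universal for $n\ge5$. Their proof for $\ell=n$ uses the symmetry of the entropy in the
displacements $w(i)-i$, and this symmetry is lost when $\ell<n$.

Between the two ends, the results we know of concern small parameters. Gerber and Norton
\cite{GN} compute the generating functions of core multipartitions, and decide their
positivity, for some small $n$ and $\ell$. When $n$ and $\ell$ are coprime, the problem
concerns $n$-cores with a prescribed $\ell$-core (compare \cite{Fa}). For $\ell=2$ and $n=5,7$,
the corresponding generating functions are studied in \cite{BG,BY}. We claim no novelty for the
individual cases covered by these papers.

\subsubsection*{Universality at every level}

Our main result proves the conjecture and also determines what happens in small rank.

\begin{MainTh}\label{A}
Let $n\ge2$ and $1\le\ell\le n$. The atomic length $\sL_{\Lambda_0+\cdots+\Lambda_{\ell-1}}$ is
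universal if and only if $n\ge5$, or $n=4$ and $\ell\le3$.
\end{MainTh}

By \cite{JL}, for these $n$ and $\ell$, the Ariki--Koike algebras at a primitive $n$-th root of
unity with multicharge $(0,1,\dots,\ell-1)$ have a defect zero block in every rank.

The method is not limited to consecutive nodes. Call $\Lambda$ \emph{multiplicity-free} if every
$a_i$ is $0$ or $1$.

\begin{MainTh}\label{B}
If $n=5$ or $n\ge18$, then $\sL_\Lambda$ is universal for each of the $2^n-1$ multiplicity-free
weights $\Lambda$.
\end{MainTh}

For a general weight, all values are divisible by $\gcd(a_0,\dots,a_{n-1})$, and one may divide
$\Lambda$ by this number.

\begin{MainTh}\label{C}
Let $n\ge5$, assume $\gcd(a_0,\dots,a_{n-1})=1$ and put $g=\gcd(n,\ell)$. Every sufficiently
large integer which is congruent modulo $g^2$ to a value of $\sL_\Lambda$ is itself a value.
In particular, $\sL_\Lambda$ misses only finitely many nonnegative integers if $g=1$ or if
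$\Lambda$ is multiplicity-free.
\end{MainTh}

We expect Theorem~\ref{B} to hold for all $n\ge5$. For non-consecutive nodes and
$6\le n\le17$, we prove only the weaker conclusion of Theorem~\ref{C}.

The last result is conjectured in \cite[\S5.2]{CGJL}, and proved in \cite[\S5.4]{CGJL} when
$2n+1$ is prime.

\begin{MainTh}\label{D}
The entropy is universal on affine permutations of type $C_n$ if and only if $n\ge4$.
\end{MainTh}

The strategy in type $A$ goes back to Cauchy's proof of the polygonal number theorem: one
prescribes the quadratic part and the linear part of a polynomial separately. Granville and Ono
use a related reduction to three squares, and generalisations of Cauchy's lemma are developed
by Ju and Kim \cite{JK}. The version proved here needs only five coordinates and, in the range
we use, has no exceptions. As a result, the cases left over by the general argument can be
checked by hand.

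Section~\ref{s1} expresses the atomic length through inversions and produces its small values.
Section~\ref{s2} contains the five-square lemma and a criterion for universality.
Section~\ref{s3} treats the small ranks, and Section~\ref{s4} completes the proof of
Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{s5}, and
Theorem~\ref{D} in Section~\ref{s6}.

\section{Atomic length as a weighted number of inversions}\label{s1}

This section sets up the model used in the rest of the paper. Throughout, $[a,b]$ denotes an
interval of integers, $x_+=\max(x,0)$, and
\[
M=n\ell,\qquad \cQ_n=\{x\in\Z^n\mid x_1+\cdots+x_n=0\}.
\]

\subsection{Configurations}

Consider the sequences of integers $f=(f_i)_{i\in\Z}$ with $f_{i+n}=f_i+\ell$. We write such a
sequence as the word $f_1\cdots f_n$. Its \emph{multiplicities} are the numbers
$m_v=\#\{i\in[1,n]\mid f_i\equiv v \bmod\ell\}$, for $v\in\Z/\ell\Z$. Set
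\[
L(f)=\sum_{i=1}^n\sum_{j>i}(f_i-f_j)_+,\qquad z_i=nf_i-\ell i,\qquad
V(f)=\sum_{i=1}^n(z_i-\bar z)^2,
\]
where $j$ runs over all integers greater than $i$, and $\bar z$ is the mean of
$z_1,\dots,z_n$. The sequence $z$ is $n$-periodic. Let $f^\Lambda$ be a nondecreasing sequence
with $f^\Lambda_{i+1}-f^\Lambda_i=a_{i\bmod n}$, and put $V_0=V(f^\Lambda)$.

\begin{Def}
A \emph{configuration} for $\Lambda$ is a sequence $f$ as above whose multiplicities are a
cyclic shift of those of $f^\Lambda$.
\end{Def}

The weight $\Lambda$ is multiplicity-free exactly when all the $m_v$ are positive. The weight
$\rho_\ell$ has multiplicities $(n-\ell+1,1,\dots,1)$. The next statement is a variant of the
polynomial formula in \cite[\S3.3]{CGJL}.

\begin{Prop}\label{model}
The values of $\sL_\Lambda$ are the numbers $L(f)$, where $f$ is a configuration. Moreover,
\begin{equation}\label{eqV}
L(f)=\frac{V(f)-V_0}{2M}.
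\end{equation}
\end{Prop}

\begin{proof}
Let the simple reflection $s_i$ exchange $f_{i+cn}$ and $f_{i+1+cn}$ for all $c\in\Z$. This
adds $f_{i+1}-f_i$ to both $L(f)$ and $V(f)/2M$. The differences $f_{j+1}-f_j$ are transformed
like the coordinates $\langle\lambda,\alpha_j^\vee\rangle$ of a weight $\lambda$, and
$s_i\lambda=\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i$. By induction on the length of
$w$, we get $\sL_\Lambda(w)=L(wf^\Lambda)$, and \eqref{eqV} holds on the orbit of $f^\Lambda$.

Exchanging a descent lowers $L$, so every configuration lies in the orbit of a nondecreasing
one. The latter takes each value $v$ exactly $m_v$ times. It is therefore obtained from
$f^\Lambda$ by shifting the indices and adding a constant, and these two operations preserve
$L$ and $V$.
\end{proof}

If $f$ is a configuration and $x\in\Z^n$, then the word $f+\ell x$ is a configuration, and $z$
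is replaced by $z+Mx$. Hence \eqref{eqV} gives
\begin{equation}\label{transl}
L(f+\ell x)=L(f)+\sum_{i=1}^n(z_i-\bar z)x_i+\frac M2\|x\|^2
-\frac\ell2\Big(\sum_{i=1}^nx_i\Big)^2 .
\end{equation}

\subsection{Finite words and small values}

For a finite word $T=t_1\cdots t_r$, put $\inv(T)=\sum_{i<j}(t_i-t_j)_+$. If the letters of the
word $f$ differ by at most $\ell$, then $L(f)=\inv(f)$. For any $f$, replacing a nondecreasing
factor by a rearrangement $T'$ of it adds $\inv(T')$ to $L(f)$. Indeed, an exchange of adjacent
letters has the same effect on both statistics.

A \emph{staircase} is a word $T$ with $t_{j+1}-t_j\in\{0,1\}$ for all $j$. Let $J$ be the set of
its \emph{steps}, that is, of the $j$ with $t_{j+1}>t_j$, and let $h=|J|$. The largest value of
$\inv$ on the rearrangements of $T$ is
\[
F(T)=\sum_{i<j}(t_j-t_i)=\sum_{j\in J}j(r-j).
\]
If $r\ge2$ and no letter occurs more than $\mu$ times, then
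\begin{equation}\label{Fb}
F(T)\ge h(r-1),\qquad F(T)\ge2(h-1)(r-2),\qquad F(T)\ge\tfrac12r(r-\mu).
\end{equation}
For the second bound, note that $j(r-j)\ge2(r-2)$ unless $j\in\{1,r-1\}$. For the third, count
the pairs of unequal letters. We call $T$ \emph{exceptional} if, up to adding a constant, it is
$01^m2$ with $m\ge1$. Exponents denote repetitions.

The proof of the following lemma adapts the halving argument of \cite{CG} and
\cite[\S4]{CGJL}.

\begin{Lem}\label{stair}
On the rearrangements of a staircase $T$, the statistic $\inv$ takes every value in $[0,F(T)]$,
except possibly the value $m+1$ when $T$ is the exceptional staircase $01^m2$.
\end{Lem}

\begin{proof}
Write $F=F(T)$. Reversing a word replaces $\inv$ by $F-\inv$, so it suffices to obtain the
values up to $F/2$. For $01^m2$ we have $F=2m+2$, and moving the letter $2$ gives $[0,m]$. For
$0123$, the words $0123$, $1023$, $1032$, $1203$, $2103$, $1302$ give $[0,5]$.

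For the other staircases we use induction on $r$, the case $r\le2$ being clear. We have
\[
F-rh=\sum_{j\in J}\big((j-1)(r-j-1)-1\big)\ge-1 .
\]
Indeed, a term equals $-1$ if $j\in\{1,r-1\}$, equals $0$ if $(r,j)=(4,2)$, and is positive
otherwise, so the sum is $-2$ only for the staircases already treated.

Deleting the last letter lowers $F$ by $\sum_{j\in J}j$, and deleting the first lowers it by
$\sum_{j\in J}(r-j)$. These amounts add up to $rh$, so one of the two deletions gives a
staircase $T'$ with $F(T')\ge(F-1)/2$. By symmetry (reverse the word and negate its letters),
we may assume that it is the deletion of the last letter. The induction hypothesis gives all
the required values, except $m+1$ when $T'=01^m2$. In that case $T$ is $01^m22$ or $01^m23$,
and we use $021^{m-1}21$ or $1^m032$ respectively.
\end{proof}

\begin{Cor}\label{init}
If $n\ge6$ and $\Lambda$ is multiplicity-free, then $\sL_\Lambda(W)$ contains $[0,B]$ for some
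integer $B\ge\ell(n^2-1)/6$.
\end{Cor}

\begin{proof}
The $n$ words $f^\Lambda_{i+1}\cdots f^\Lambda_{i+n}$, $0\le i<n$, are staircases and
configurations. The mean of $F$ over them is $\frac\ell n\sum_{j=1}^{n-1}j(n-j)=\ell(n^2-1)/6$.
If one of them is exceptional, then $\ell\ge2$ and its value $F=2(n-1)$ is below the mean. We
can thus apply Lemma~\ref{stair} to a word maximising $F$.
\end{proof}

\section{A five-square lemma and its consequences}\label{s2}

We now construct infinite arithmetic progressions of values of the atomic length.

\subsection{Five squares with two linear conditions}

We use the following classical results, see \cite{Di,Ra}.

\begin{Th}\label{classic}
The forms $X^2+Y^2+Z^2$, $X^2+Y^2+2Z^2$ and $X^2+2Y^2+5Z^2$ represent all positive integers
except those of the form $4^a(8b+7)$, $4^a(16b+14)$ and $25^a(25b\pm10)$ respectively. The form
$X^2+Y^2+3Z^2+3U^2$ represents all positive integers.
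\end{Th}

Let $\omega$ be a primitive cube root of unity. For $u\in\Z^3$, put
$\xi(u)=u_1+u_2\omega+u_3\omega^2$. Its norm satisfies
\begin{equation}\label{norm}
4\Nm\xi(u)=3(u_1-u_2)^2+(u_1+u_2-2u_3)^2=6\|u\|^2-2(u_1+u_2+u_3)^2 .
\end{equation}

\begin{Lem}\label{five}
Let $s,b,A$ be integers such that $A\equiv s\bmod2$, $(s,b)\not\equiv(0,0)\bmod5$ and
$D=10A-2s^2-b^2>0$. Then there exists $y=(y_{-2},\dots,y_2)\in\Z^5$ with
\[
\sum_jy_j=s,\qquad\sum_jjy_j=b,\qquad\sum_jy_j^2=A .
\]
\end{Lem}

\begin{proof}
\emph{Step 1: reduction to a ternary form.} The vectors
\[
\kappa_1=(1,-1,-1,1,0),\quad\kappa_2=(0,1,-1,-1,1),\quad\kappa_3=(-1,1,0,1,-1)
\]
are orthogonal to $(1,1,1,1,1)$ and to $(-2,-1,0,1,2)$. Their Gram matrix has diagonal entries
$4$, other entries $-1$, and determinant $50$. For $y\in\Z^5$, put $s(y)=\sum y_j$,
$b(y)=\sum jy_j$ and $u_i=\langle y,\kappa_i\rangle$. Inverting the Gram matrix gives
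\[
10\|y\|^2=2s(y)^2+b(y)^2+\Phi(u),\qquad\text{where }\Phi(u)=2\|u\|^2+(u_1+u_2+u_3)^2 .
\]
The image of the map $y\mapsto(s(y),b(y),u)$ has index $\sqrt{5\cdot10\cdot50}=50$ in $\Z^5$.
Every element $(s,b,u)$ of this image satisfies
\begin{equation}\label{cong}
u_1+u_2+u_3\equiv b\bmod2,\qquad u_1-u_2\equiv2b\bmod5,\qquad u_1+u_2-2u_3\equiv-2s\bmod5,
\end{equation}
because $\kappa_1+\kappa_2+\kappa_3=(0,1,-2,1,0)$, $\kappa_1-\kappa_2=(1,-2,0,2,-1)$ and
$\kappa_1+\kappa_2-2\kappa_3=(3,-2,-2,-2,3)$. These congruences also define a lattice of index
$50$, so they characterise the image. It remains to solve $\Phi(u)=D$ subject to \eqref{cong}.

\emph{Step 2: $\Phi$ represents $D$.} Since $-2$ is not a square modulo $5$, we have $5\nmid D$.
By Theorem~\ref{classic}, we can write $2D=X^2+2Y^2+5Z^2$. Then $t=(X-Z)/2$ is an integer and
\[
D=Y^2+2t^2+2tZ+3Z^2 .
\]
We may assume $t\equiv Y\bmod 2$. If $Z$ is odd, changing the sign of $X$ changes the parity of
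$t$. If $Z$ is even, then $Y^2+2t^2\equiv D\equiv-b^2\bmod4$ forces $t\equiv Y\bmod2$. The
vector $u=(\frac{t+Y}2,\frac{t-Y}2,Z)$ now satisfies $\Phi(u)=D$.

\emph{Step 3: the congruences.} The first one follows from $\Phi(u)=D\equiv b\bmod2$. The other
two say that $\xi(u)$ has a prescribed image $\xi_0$ in the field
$\Z[\omega]/5\Z[\omega]=\mathbb F_{25}$. By \eqref{norm}, modulo $5$ we have
\[
-2\Nm\xi(u)\equiv\Phi(u)=D\equiv-2(3b^2+s^2)\equiv-2\Nm\xi_0 .
\]
So $\xi(u)$ and $\xi_0$ have the same nonzero norm in $\mathbb F_5$. The six elements of norm
$1$ in $\mathbb F_{25}$ are $\pm1,\pm\omega,\pm\omega^2$. Multiplication of $\xi(u)$ by any of
them is achieved by permuting the coordinates of $u$ cyclically and possibly replacing $u$ by
$-u$. These operations preserve $\Phi$, which ends the proof.
\end{proof}

\subsection{A criterion for universality}

\begin{Def}
An integer $N$ is a \emph{seed} if $N+M\N\subseteq\sL_\Lambda(W)$. A \emph{block} of a
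configuration $f$ is a factor $f_{p-2}\cdots f_{p+2}$ of the word $f$ which is an arithmetic
progression, with common difference $q$ say. Its \emph{pitch} $d$ and its \emph{offset} $e$ are
\begin{equation}\label{de}
d=|nq-\ell|,\qquad e=z_p-\bar z=nf_p-\ell p-\sum_{i=1}^nf_i+\frac{\ell(n+1)}2 ,
\end{equation}
and its two \emph{centres} are
\begin{equation}\label{centre}
c=L(f)+\frac{\ell(3n-1)}2\pm e .
\end{equation}
\end{Def}

The blocks $00000$, $01234$ and $43210$ have pitches $\ell$, $|n-\ell|$ and $n+\ell$.

\begin{Prop}\label{seeds}
If $c$ is a centre of a block of pitch $d$, then $c+bd$ is a seed for every $b\in[-5,5]$.
\end{Prop}

\begin{proof}
Let $a\in\N$ and $|b|\le5$. Lemma~\ref{five} applies with $s=1$ and $A=3+2a$, and gives a
vector $y$. Let $x\in\Z^n$ equal $\pm y$ on the block and $0$ elsewhere. As
$z_{p+j}-\bar z=e+(nq-\ell)j$ for $|j|\le2$, formula \eqref{transl} yields
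\[
L(f+\ell x)=L(f)+\frac{3M-\ell}2\pm e\pm(nq-\ell)b+Ma .\qedhere
\]
\end{proof}

If $[0,B]\subseteq\sL_\Lambda(W)$, and if there are $M$ consecutive seeds of which the smallest
is at most $B+1$, then $\sL_\Lambda$ is universal. This leads to the following criterion.

\begin{Cor}\label{crit}
Let $n\ge6$ and let $\Lambda$ be multiplicity-free. Let $f$ be a configuration with a block of
pitch $d\ge1$. Suppose that rearranging a factor disjoint from the block can increase $L(f)$ by
any amount in $[0,F]$, where
\begin{equation}\label{need}
F+1\ge\max(d,\,M-10d).
\end{equation}
Suppose also that either $L(f)=0$ and $d=\ell$, or $n\ge9$ and $L(f)\le5d$. Then $\sL_\Lambda$
is universal.
\end{Cor}

\begin{proof}
Let $c$ be the smaller centre of the block. The rearrangements do not change $e$, so all the
elements of $[c,c+F]$ are centres. By \eqref{need} and Proposition~\ref{seeds}, the interval
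$[c-5d,c+F+5d]$ consists of seeds and has at least $M$ elements. Under the first assumption,
$c-5d\le\ell(3n-11)/2$. Under the second, $c-5d\le\ell(3n-1)/2$ and $n\ge9$. In both cases
$c-5d\le\ell(n^2-1)/6$, and we conclude by Corollary~\ref{init}.
\end{proof}

\section{Universality in small rank}\label{s3}

We treat here the ranks $n\le5$, together with two weights in rank $6$. For $\ell=n$, we rely
throughout on the theorem of \cite{CGJL} quoted in the introduction.

Suppose that $\gcd(n,\ell)=1$. Any $n$ integers with distinct residues modulo $n$ can then be
ordered so that $z_i\equiv-\ell i\bmod n$, and so they come from a word $f$. Since
$z_i\equiv nf_i\bmod\ell$, the multiplicities of $f$ are those of the residues of $z$ modulo
$\ell$, in some order. In the cases below, any two such orders differ by a cyclic shift.

\subsection{The ranks $n\le4$}

Let $n\le3$. The integer $2V(f)$ if $n=2$, or $3V(f)/2$ if $n=3$, is of the form $X^2+XY+Y^2$.
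By \eqref{eqV}, universality would give an infinite arithmetic progression of such integers. A
prime congruent to $2$ modulo $3$ and not dividing the common difference would divide some term
exactly once, which is impossible.

Let $n=4$. The weight $\rho_1$ gives a universal atomic length by \cite{GO}, and $\rho_4$ does
not by \cite{CGJL}.

For $\ell=3$ we have $V_0=5$ and $2M=24$. Let $N\in\N$. The case $\ell=1$, where $V_0=5$ and
$2M=8$, applied to $3N$, gives a vector $z$ with distinct residues modulo $4$ and $V=24N+5$.
The number of pairs $i<j$ with $z_i\not\equiv z_j\bmod3$ is congruent to
$\sum_{i<j}(z_i-z_j)^2=4V\equiv2\bmod3$. For the multiplicities $(4)$, $(3,1)$, $(2,2)$,
$(2,1,1)$, this number is $0,3,4,5$ respectively. So $z$ has multiplicities $(2,1,1)$ modulo
$3$, and $N$ is a value.

For $\ell=2$, the configurations are the words with odd sum. Put $X=f_3-f_1-1$, $Y=f_4-f_2-1$
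and $2Z=f_1-f_2+f_3-f_4+1$. Every integer triple with $X+Y$ odd arises in this way, and
\eqref{eqV} reads $2L(f)+1=X^2+Y^2+2Z^2$. Universality follows from Theorem~\ref{classic}.

\subsection{The rank $n=5$}

The change of variables in the next proof is a form of the one used for $5$-cores by Garvan,
Kim and Stanton \cite{GKS}.

\begin{Prop}\label{n5}
For $n=5$, the atomic length of every multiplicity-free weight is universal.
\end{Prop}

\begin{proof}
We may assume $\ell\le4$. One has $V_0=20$ for the multiplicities $(4,1)$ and $(3,1,1)$, and
$V_0=10$ for $(5)$, $(3,2)$, $(2,2,1)$ and $(2,1,1,1)$. Let $N\in\N$ and $m=\ell N+V_0/10$. It
suffices to find $z\in\cQ_5$ with $\|z\|^2=10m$, with distinct residues modulo $5$, and with
the required multiplicities modulo $\ell$.

Index the coordinates by $[-2,2]\simeq\Z/5\Z$. Let $\chi$ be the Legendre symbol modulo $5$ and
$C=(\chi(i-j))_{i,j}$. This matrix is symmetric, preserves $\cQ_5$, and its square acts on
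$\cQ_5$ as multiplication by $5$. For $y\in\cQ_5$ and $z=Cy$, we thus have $\|z\|^2=5\|y\|^2$.
Since $\chi(t)\equiv t^2\bmod5$, we also have
\[
z_i\equiv-2i\,b(y)+\sum_jj^2y_j\bmod5 .
\]
So the $z_i$ are distinct modulo $5$ as soon as $5\nmid b(y)$. By Lemma~\ref{five}, we can
choose $y\in\cQ_5$ with $\|y\|^2=2m$ and $b(y)=1$. This settles $\ell=1$.

We shall need the following observation. Label the coordinates of $y$ in any way as
$o,p,p',q,q'$. Call a rearrangement of $y$ \emph{crossed} if $o$ is at position $0$ and each
pair of opposite positions carries one of $p,p'$ and one of $q,q'$. Then some crossed
rearrangement has $5\nmid b$. Otherwise, exchanging opposite coordinates would show that
$p\equiv p'\equiv q\equiv q'\bmod5$, and then $o\equiv-4p\equiv p$. So $y$ would be constant
modulo $5$, contradicting $b(y)=1$.

\emph{Level $2$.} For $(3,2)$, we have $\|z\|^2\equiv2\bmod4$, so $z$ has exactly two odd
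coordinates. For $(4,1)$, we have $\|z\|^2\equiv0\bmod4$, so $z$ has zero or four. The first
option is excluded because $Cz=5y$ has an odd coordinate.

\emph{Level $3$.} A vector of $\cQ_5$ whose squared norm is $1$ modulo $3$ has residues
$0,1,1,-1,-1$. For $(2,2,1)$, this applies to $z$ and we are done. For $(3,1,1)$, it applies to
$y$. Replace $y$ by a crossed rearrangement with $5\nmid b$, where $p,p'\equiv1$ and
$q,q'\equiv-1\bmod3$. Then $y_{-j}\equiv-y_j\bmod 3$ for all $j$. As $\chi$ is even, the same
holds for $z$. Since $\|z\|^2\equiv2\bmod3$, the residues of $z$ are $0,0,0,1,-1$.

\emph{Level $4$.} Here $\|y\|^2\equiv\|z\|^2\equiv2\bmod8$. A vector of $\cQ_5$ with this
property has exactly two odd coordinates, and an even number of coordinates congruent to $2$
modulo $4$. Its residues modulo $4$ are therefore $1,-1,0,0,0$ (type I) or $1,-1,0,2,2$
(type II). We need $z$ to be of type II.

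Suppose that $z$ is of type I, with $z_\alpha\equiv1$ and $z_\beta\equiv-1$. Then
$y_j\equiv(Cz)_j\equiv\chi(j-\alpha)-\chi(j-\beta)\bmod4$. So $y$ is of type II, its odd
coordinates are at $\alpha$ and $\beta$, and its coordinate divisible by $4$ is at
$(\alpha+\beta)/2\in\Z/5\Z$. Replace $y$ by a crossed rearrangement with $5\nmid b$, where
$4\mid o$ and $p,p'$ are odd. Its odd coordinates are not symmetric about the position of $o$.
By the same computation, the new vector $z$ cannot be of type I.
\end{proof}

\subsection{Two weights in rank $6$}

By \eqref{eqV}, on configurations with a fixed sum of letters,
\begin{equation}\label{fixed}
L(f)=\frac n{2\ell}\sum_{i=1}^nf_i^2-\sum_{i=1}^nif_i+\text{constant}.
\end{equation}

\begin{Prop}\label{n6}
For $n=6$, the atomic lengths $\sL_{\rho_3}$ and $\sL_{\rho_4}$ are universal.
\end{Prop}

\begin{proof}
\emph{Level $3$.} Write $f=(x_1,\,y_1,\,x_2+1,\,y_2+1,\,x_3+2,\,y_3+2)$. Start from $000012$ or
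$000021$, on which $L$ takes the value $L_0=0$ or $1$. In both cases
$\sum x_i\equiv-\sum y_i\not\equiv0\bmod3$ and $\Nm\xi(x)=\Nm\xi(y)=1$. Now let $x$ and $y$
vary with fixed sums. Whenever $f$ is a configuration, \eqref{fixed} and \eqref{norm} give
\[
L(f)=L_0+\tfrac23\big(\Nm\xi(x)+\Nm\xi(y)-2\big).
\]
Here $\xi(x)$ can be any element of $\Z[\omega]$ congruent to $\sum x_i$ modulo $1-\omega$, and
similarly for $y$. Let $j\in\N$. Since $X^2+3Z^2$ is a norm, Theorem~\ref{classic} shows that
$3j+2$ is a sum of two norms. Both are congruent to $1$ modulo $3$. After adjusting the signs
of the two elements, we can thus write $3j+2=\Nm\xi(x)+\Nm\xi(y)$.

Put $\sigma=\sum x_i$. Modulo $3$, the letters in odd positions form a multiset
$\{\alpha,\alpha,\alpha+\sigma\}$, and those in even positions form a multiset
$\{\beta,\beta,\beta-\sigma\}$. Replacing $x$ by $(x_3,x_1,x_2)$ preserves $\Nm\xi(x)$ and adds
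$1$ to $\alpha$, so we can arrange that $\alpha=\beta$. Then $f$ has multiplicities $(4,1,1)$
and $L(f)=L_0+2j$.

\emph{Level $4$.} Start from $012344$, $021344$ or $103244$, on which $L$ takes the value
$L_0=0$, $1$ or $2$. Keep the three sums $f_i+f_{i+3}$ fixed and let
$\delta_i=f_{i+3}-f_i-2$ vary, for $i=1,2,3$. In each starting word, two of the pairs
$(f_i,f_{i+3})$ contain exactly one odd letter, so that $\delta_i$ is odd, and the third pair
has two even letters. This remains true if we change the two odd $\delta_i$ to arbitrary odd
numbers and keep the even one fixed modulo $4$.

Changing the sign of $\delta_i$ replaces $(f_i,f_{i+3})$ by $(f_{i+3}-2,f_i+2)$. We can thus
choose the sign of one odd $\delta_i$ so that the two odd letters differ modulo $4$. As the
letters add up to $14$, one or three of the four even letters are then congruent to $2$ modulo
$4$. So $f$ is a configuration, and \eqref{fixed} gives
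$L(f)=\frac38\sum\delta_i^2+\text{constant}$.

The initial value of $\sum\delta_i^2$ is $2$ or $6$ modulo $8$. After adding $8j$, it is still
a sum of three squares by Theorem~\ref{classic}. Two of the three numbers are odd, and the
class of the third modulo $4$ is unchanged. Hence $L_0+3j$ is a value for every $j\in\N$.
\end{proof}

\section{Sums of consecutive fundamental weights}\label{s4}

We now complete the proof of Theorem~\ref{A}. Let $\Lambda=\rho_\ell$ and $n\ge6$. Put
$k=n-\ell$ and $r=n-5$. By \cite{CGJL}, we may assume $k\ge1$.

\subsection{The general case}

\emph{Assume $k\ge4$.} We apply Corollary~\ref{crit} and Lemma~\ref{stair} to a nondecreasing
word $\bl{00000}\,T$, where $T$ is a staircase of length $r$. Condition \eqref{need} becomes
\begin{equation}\label{needH}
F+1\ge\ell\max(1,r-5).
\end{equation}
If $k\ge6$, take $T=01\cdots(\ell-1)\,\ell^{k-5}$. It has $\ell$ steps, so $F(T)\ge\ell(r-1)$.
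It is exceptional only for $(n,\ell)=(8,2)$, and there $F=1$ is available and sufficient.

If $k\in\{4,5\}$, take $T=12\cdots r$. Here $\ell\le r+1$. For $r\ge4$, the staircase is not
exceptional, and $F(T)=(r+1)r(r-1)/6$ satisfies \eqref{needH} because
$r(r-1)/6\ge\max(1,r-5)$. For $(n,\ell)=(6,1)$ and $(7,2)$, the values $F=0$ and $F=1$ suffice.
This leaves $(6,2)$, $(7,3)$, $(8,3)$ and $(8,4)$.

\emph{Assume $k\le3$ and $n\ge11$.} Take $f=\bl{43210}\,T$ with
$T=56\cdots(\ell-1)\,\ell^{k}$. Then $d=n+\ell\le2r+9$ and $L(f)=20\le5d$. The staircase $T$
has length $r\ge6$ and its steps include $1,\dots,r-3$, so it is not exceptional. Its first
three steps give $F(T)\ge6r-14\ge d$. By \eqref{Fb}, we also have
\[
F(T)\ge(r-3)(r-1)\ge(n-10)^2\ge(n-10)(\ell-10)-100=M-10d .
\]
So Corollary~\ref{crit} applies. This leaves the fifteen pairs with $1\le k\le3$ and
$6\le n\le10$, two of which are covered by Proposition~\ref{n6}.

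\subsection{The seventeen remaining pairs}

For each remaining pair, Lemma~\ref{stair} applied to $01\cdots(\ell-1)\,\ell^k$ shows that
\[
[0,B]\subseteq\sL_{\rho_\ell}(W),\qquad\text{where }B=\sum_{j=1}^\ell j(n-j).
\]
The table below lists configurations with an underlined block. A factor in parentheses runs
over all its rearrangements. In every word the letters differ by at most $\ell$, so $L=\inv$.
Offsets and centres are given by \eqref{de} and \eqref{centre}, and only the centres that we
use are shown. The last column is an interval of at least $M$ seeds. It is obtained from
Proposition~\ref{seeds} and, for $(7,5)$ and $(8,5)$, from the fact that adding $M$ to a seed
gives a seed.

{\small
\begin{longtable}{cccllrll}
\hline
$(n,\ell)$&$B$&$d$&word&$L$&$e$&centres&seeds\\
\hline
\endhead
$(6,2)$&13&2&$\bl{00000}1$&0&0&17&$[9,28]$\\
&&&$1\bl{00000}$&5&$-2$&20&\\ \hline
$(7,3)$&28&3&$\bl{00000}(12)$&0, 1&0&30, 31&$[15,47]$\\
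&&&$1\bl{00000}2$&5&$-3$&32&\\ \hline
$(8,3)$&34&3&$\bl{00000}0(12)$&0, 1&$3/2$&33, 34&$[18,50]$\\
&&&$01\bl{00000}2$&5&$-9/2$&35&\\ \hline
$(8,4)$&50&4&$\bl{00000}(123)$&0, 1, 3, 4&0&46, 47, 49&$[26,69]$\\
&&&$1\bl{00000}32$&6&$-4$&48&\\ \hline
$(6,5)$&35&1&$\bl{01234}5$&0&$-1/2$&42&$[37,68]$\\
&&&$5\bl{01234}$&15&$-11/2$&52, 63&\\ \hline
$(7,4)$&40&3&$\bl{01234}(04)$&10, 14&4&54, 50&$[37,67]$\\
&&&$\bl{01234}00$&20&8&52&\\ \hline
$(7,5)$&50&2&$\bl{01234}55$&0&$-1$&49&$[45,79]$\\
&&&$\bl{01234}(05)$&10, 15&4&56, 64, 69&\\ \hline
$(7,6)$&56&1&$\bl{01234}56$&0&$-1$&61&$[56,101]$\\
&&&$\bl{01234}50$&15&5&70, 80&\\
&&&$6\bl{01234}5$&21&$-7$&88&\\
&&&$\bl{12345}01$&25&11&96&\\ \hline
$(8,5)$&65&3&$\bl{01234}(055)$&10, 15, 20&$7/2$&64, 69, 71, 74, 76, 81&$[54,93]$\\ \hline
$(8,6)$&77&2&$\bl{01234}(56)6$&0, 1&$-2$&67, 68&$[57,105]$\\
&&&$\bl{01234}(56)0$&21, 22&4&86, 87, 94, 95&\\ \hline
$(8,7)$&84&1&$\bl{01234}567$&0&$-3/2$&79&$[74,134]$\\
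&&&$\bl{01234}056$&10&$11/2$&85, 96&\\
&&&$\bl{01234}560$&21&$11/2$&107&\\
&&&$\bl{12345}016$&25&$25/2$&118&\\
&&&$\bl{12345}601$&36&$25/2$&129&\\ \hline
$(9,6)$&98&3&$\bl{01234}(566)6$&$[0,2]$&$-3$&$[75,77]$&$[60,119]$\\
&&&$\bl{01234}(566)0$&$[27,29]$&3&$[102,104]$&\\ \hline
$(9,7)$&112&16&$\bl{43210}(5677)$&$[20,27]$&$-3$&$[108,121]$&$[28,203]$\\
&&&$\bl{43210}50(67)$&35, 36&4&122, 123&\\ \hline
$(9,8)$&120&17&$\bl{43210}(5678)$&$[20,30]$&$-2$&$[122,136]$&$[37,223]$\\
&&&$\bl{43210}6075$&39&6&137&\\
&&&$\bl{43210}7056$&40&6&138&\\ \hline
$(10,7)$&140&17&$\bl{43210}(56777)$&$[20,30]$&$-9/2$&$[117,136]$&$[32,221]$\\ \hline
$(10,8)$&156&18&$\bl{43210}(56788)$&$[20,36]$&$-4$&$[132,156]$&$[42,246]$\\ \hline
$(10,9)$&165&19&$\bl{43210}(56789)$&$[20,40]$&$-5/2$&$[148,168]$&$[53,263]$\\ \hline
\end{longtable}}

\begin{Exa}
For $(n,\ell)=(7,5)$, we have $M=35$ and $c=L+50\pm e$. The centres $49$ and $69$ give the odd
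seeds from $39$ to $79$. The centres $56$ and $64$ give the even seeds from $46$ to $74$.
Together with $76=41+35$ and $78=43+35$, they fill $[45,79]$. For $(8,5)$, the only such
addition is $92=52+40$.
\end{Exa}

In every case but $(6,5)$, the interval of seeds starts at or before $B+1$, so the atomic
length is universal. For $(6,5)$, only the value $36$ is left, and
$L(456230)=\inv(456230)+1=36$. This proves Theorem~\ref{A}. \qed

\section{Universality for more general weights}\label{s5}

\subsection{Sums of distinct fundamental weights}

We prove Theorem~\ref{B}. By Proposition~\ref{n5}, we may assume $n\ge18$. Let $\mu$ be the
largest multiplicity. In each case, we check the hypotheses of Corollary~\ref{crit} using
Lemma~\ref{stair} and the bounds \eqref{Fb}.

\medskip
\emph{Assume $\mu\ge5$.} Shift the multiplicities so that $m_0=\mu$, and consider
\[
\bl{00000}\,T,\qquad T=0^u1^{m_1}\cdots(\ell-1)^{m_{\ell-1}}\ell^{\,v},\qquad u+v=\mu-5,
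\]
with $u,v\ge1$ if $\mu\ge7$. The staircase $T$ has length $r=n-5\ge13$. It is not exceptional,
since otherwise we would have both $\mu\ge r-2\ge11$ and $u=v=1$.

If $\mu\ge7$, then $h=\ell$ and $F(T)\ge\ell(r-1)$. If $\mu\le6$ and $\ell\ge6$, then
$h\ge\ell-2$ and $F(T)\ge2(\ell-3)(r-2)\ge\ell(r-2)$. If $\mu\le6$ and $\ell\le5$, then
$F(T)\ge r(r-6)/2\ge5(r-5)$. So \eqref{needH} always holds.

\medskip
\emph{Assume $\mu\le4$.} Then $\ell\ge5$. Shift the multiplicities so that $\tau=m_1+m_2+m_3$
is as small as possible. Thus $3\le\tau\le12$ and, by averaging, $\tau\le3n/\ell$. Consider
\[
f=1^{m_1-1}\,2^{m_2-1}\,\bl X\;3^{m_3-1}\,T,\qquad
T=4^{m_4-1}5^{m_5}\cdots(\ell-1)^{m_{\ell-1}}\ell^{\,m_0-1},
\]
where $X$ is $01234$ or $43210$. (For $\ell=5$, this means $T=4^{m_4-1}5^{m_0-1}$.) For
$X=01234$, we have $L(f)=(m_1-1)+3(m_2-1)+(m_3-1)\le15$. For $X=43210$, we have $L(f)\le35$.
All the pitches used below are at least $11$, so $L(f)\le5d$. The staircase $T$ has length
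$r=n-\tau-2$ and satisfies $F(T)\ge r(r-4)/2$. It is not exceptional if $r\ge7$.

Suppose first that $r\ge10$, and take $X=43210$. By convexity in $\tau\in[3,12]$,
\[
d=n+\ell\le(r+\tau+2)\Big(1+\frac3\tau\Big)\le\max\Big(2r+10,\frac{5r+70}4\Big)=2r+10
\le\frac{r(r-4)}2 .
\]
The number $M-10d=(n-10)(\ell-10)-100$ is negative if $\ell\le10$. If $\ell>10$, then
$h\ge\ell-6$ and $n-10\le r+4\le2(r-2)$, so that $F(T)\ge2(\ell-7)(r-2)\ge M-10d$. Hence
\eqref{need} holds.

Suppose now that $r\le9$. Then $n-11\le\tau\le3n/\ell$, which leaves three possibilities. In
each of them we take $X=01234$, so that $d=n-\ell$.
\begin{enumerate}
\item $\ell=7$ and $n\le19$. Then $r=9$ and $F(T)\ge23$, while $d\le12$ and
$M-10d=70-3n\le16$.
\item $\ell=6$ and $n\le22$. Then $M<10d$. If $n=18$, we have $r\ge7$ and $F(T)\ge11=d-1$. If
$n\ge19$, we have $r\ge8$ and $F(T)\ge16\ge d$.
\item $\ell=5$. Then $M<10d$, and every multiplicity is at least $n-16\ge2$. Shifting the
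indices of $f$ gives the word $\bl{01234}\,T'$, where
$T'=3^{m_3-1}4^{m_4-1}5^{m_0-1}6^{m_1-1}7^{m_2-1}$. We use $T'$ in place of $T$. It is a
staircase of length $d$ with four steps, so $F(T')\ge4(d-1)\ge d$.
\end{enumerate}
This proves Theorem~\ref{B}. \qed

\subsection{Large values for an arbitrary dominant weight}

We need the following special case of a theorem of Chan and Oh \cite[Theorem~4.9]{CO}.

\begin{Th}\label{ChanOh}
Let $K+v$ be a coset of a lattice $K$ of full rank in a positive definite rational quadratic
space of dimension at least $4$, isotropic over every $\mathbb Q_p$. Every sufficiently large
rational number which is represented by $(K\otimes\Z_p)+v$ for all primes $p$ is represented by
$K+v$.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{C}]
Fix a configuration $f$ and put $Q(x)=\frac12\|x\|^2$. For $x\in\cQ_n$, formula \eqref{transl}
reads
\[
L(f+\ell x)=L(f)+P(x),\qquad P(x)=MQ(x)+\langle z,x\rangle .
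\]
Let $\gamma$ be the greatest common divisor of $M$ and the numbers
$z_{i+1}-z_i=n(f_{i+1}-f_i)-\ell$.

We claim that $\gamma\mid g^2$. Write $n=gn'$ and $\ell=g\ell'$. The integer $\gamma/g$ divides
$gn'\ell'$ and each $n'(f_{i+1}-f_i)-\ell'$. The differences $f_{i+1}-f_i$ generate the same
subgroup of $\Z$ as the $a_i$, namely $\Z$. So $\gamma/g$ is prime to both $n'$ and $\ell'$,
and therefore divides $g$.

Let $p$ be a prime and $K_p=\cQ_n\otimes\Z_p$. Lemma~\ref{five} with $(s,b,A)=(0,1,2p)$ gives
$y\in\cQ_5\subseteq\cQ_n$ with $Q(y)=p$ whose coordinates are not all congruent modulo $p$.
Choose a root $\alpha$ with $p\nmid\langle y,\alpha\rangle$. Hensel's lemma applied to
$Q(y+t\alpha)=p+\langle y,\alpha\rangle t+t^2$ gives $u\in K_p$ with $Q(u)=0$ and
$\langle u,K_p\rangle=\Z_p$. In particular, $Q$ is isotropic over $\mathbb Q_p$.

We next show that $P(K_p)=\gamma\Z_p$. If $p\mid M/\gamma$, choose a simple root $\beta$ such
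that $\langle z,\beta\rangle/\gamma$ is a $p$-adic unit. Then $t\mapsto P(t\beta)/\gamma$ maps
$\Z_p$ onto $\Z_p$, again by Hensel's lemma. If $p\nmid M/\gamma$, then
$\langle z,u\rangle/M\in\Z_p$, and we can choose $v\in K_p$ with
$\langle u,v\rangle+\langle z,u\rangle/M=1$. Then $P(tu+v)=Mt+P(v)$ runs over
$M\Z_p=\gamma\Z_p$.

Put $z^\circ=(z_i-\bar z)_i$. We have $2MP(x)+\|z^\circ\|^2=\|Mx+z^\circ\|^2$. By
Theorem~\ref{ChanOh} applied to $M\cQ_n+z^\circ$, every large multiple of $\gamma$ is a value
of $P$. Since $\gamma\mid g^2$, the first assertion follows, and with it the case $g=1$.

Finally, let $\Lambda$ be multiplicity-free. For $n=5$ we use Proposition~\ref{n5}. For $n\ge6$
we have $\ell(n^2-1)/6\ge M-1\ge g^2-1$, so the values given by Corollary~\ref{init} meet every
class modulo $g^2$.
\end{proof}

\section{Entropy in affine type $C_n^{(1)}$}\label{s6}

In this section we prove Theorem~\ref{D}. We follow the reduction of \cite[\S5.3]{CGJL}. The
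new point is that the sumset equality conjectured there is needed only for vectors with at most
four nonzero coordinates.

Put $m=2n+1$, and identify $[1,n]$ with the set of nonzero residues modulo $m$ up to sign,
which we call \emph{vertices}. By \cite[\S5.2]{CGJL}, an affine permutation of type $C_n$
amounts to a tuple of integers $(w(1),\dots,w(n))$ representing each vertex once, and its
entropy is $\sum_{i=1}^n(w(i)-i)^2$. For $n\le3$, the entropy thus misses $7$.

Call a multiset of $n$ integers \emph{realisable} if it can be ordered as $x_1,\dots,x_n$ so
that $x_i\equiv\pm i\pm\pi(i)\bmod m$, for some signs and some permutation $\pi$ of the
vertices. In that case $w(i)=i\pm x_i$, with suitable signs, has entropy $\sum x_i^2$.
Realisability depends only on the residues up to sign, and it is preserved under multiplication
by a unit modulo $m$. By Lagrange's four-square theorem, Theorem~\ref{D} follows from the next
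statement.

\begin{Prop}
If $n\ge4$, every multiset of $n$ residues modulo $2n+1$ with at most four nonzero elements is
realisable.
\end{Prop}

\begin{proof}
Working up to sign, split the nonzero elements into pairs $\{x,x\}$ and pairwise distinct
singletons. We realise a singleton $x$ by a fixed point of $\pi$ at the vertex $x/2$, and these
vertices are distinct. We then realise each pair $\{x,x\}$ by transposing two distinct unused
vertices $\pm t$ and $\pm(t+x)$, if possible. The remaining vertices are fixed and realise the
zeros.

When a pair is placed, at most two vertices are in use. At most five residues $t$ are excluded
because $t$ is zero or in use, at most five because $t+x$ is, and one because $t\equiv-(t+x)$.
So the construction succeeds for $m\ge13$. The case $m=11$ follows from \cite[\S5.4]{CGJL},
where it is shown that every multiset is realisable when $m$ is prime.

Let $m=9$. The units permute the vertices $1,2,4$ cyclically. The transpositions available for
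a pair $\{x,x\}$ are as follows.
\[
\begin{array}{c|cccc}
x&1&2&3&4\\ \hline
&12,\ 23,\ 34&13,\ 24,\ 34&12,\ 14,\ 24&13,\ 14,\ 23
\end{array}
\]
Suppose that there are two pairs. Up to a unit, the multiset is $\{1,1,x,x\}$ or
$\{3,3,3,3\}$. In the first case, the table contains two suitable disjoint transpositions. In
the second, we use the cycle $(1\,2\,4)$ and the fixed point $3$.

Suppose that there is one pair, which we may take to be $\{1,1\}$ or $\{3,3\}$. The pair
$\{1,1\}$ cannot be placed only if the singletons use the vertices $\{1,3\}$, $\{2,3\}$ or
$\{2,4\}$. The pair $\{3,3\}$ cannot be placed only if they use two of $1,2,4$. Up to a unit,
this leaves the multisets
\[
\{1,1,2,3\},\qquad\{1,1,3,4\},\qquad\{1,1,1,4\},\qquad\{1,2,3,3\}.
\]
The cycle $\pi=(1\,2\,3\,4)$ allows any choice of $x_1\in\{1,3\}$, $x_2\in\{1,4\}$,
$x_3\in\{1,2\}$ and $x_4\in\{3,4\}$, and so it realises all four.
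\end{proof}

\end{document}
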